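\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eo}{e_{orb}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Number of singular points on normal surfaces]{The maximum number of singular points on normal projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J17; Secondary 14E30, 14J28}
\keywords{rational homology projective plane, normal surface singularity, orbifold Bogomolov-Miyaoka-Yau inequality, binary code, Enriques surface}

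\begin{abstract}
By theorems of Hwang, Keum and Belousov, a rational homology projective plane with quotient singularities has at most $4$ singular points, unless it is an Enriques surface with singularities $3A_1\oplus 2A_3$. We extend this result to all normal projective complex surfaces, with no condition on the singularities, the canonical class or the Betti numbers. If the surface is not ruled in a logarithmic sense, then it has at most $2b_2+2$ singular points, unless it has a birational morphism onto such an Enriques surface or onto a nodal surface of Kummer type. At most $b_2+1$ of these points are non-quotient singularities. Both bounds are sharp for every $b_2$. In particular, a rational homology projective plane with arbitrary singularities and at least $5$ singular points is either one of the Enriques surfaces above or a generalized cone.
\end{abstract}

\maketitle

\section{Introduction}

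For a normal projective complex surface $S$, let $n(S)$ be the number of its singular points. The surface is a rational homology projective plane if its Betti numbers are those of $\mathbb{CP}^2$. Hwang and Keum \cite{HK} for $K_S$ nef, and Belousov \cite{B} for $-K_S$ ample, showed that such a surface with quotient singularities has $n(S)\le 4$. The one exception is an Enriques surface with singularities $3A_1\oplus 2A_3$. (We call a surface with rational double points Enriques or K3 if its minimal resolution is so.)

Neither hypothesis can simply be dropped. The number $n(S)$ is unbounded for $b_2=1$ and rational singularities \cite[\S1]{HK}, and also for $b_2=2$ and quotient singularities \cite[\S1]{Ko1}. Both series of examples are built from $\PP^1$-fibrations. We show that there is no other source of unboundedness, and we find the exact bound for all remaining surfaces.

Let $X\to S$ be the minimal good resolution of the non-quotient singular points of $S$, the quotient singular points being left as they are. Let $B\subset X$ be the reduced exceptional divisor. We call $S$ \emph{log ruled} if $X$ has a morphism to a curve whose general fibre $F$ is isomorphic to $\PP^1$ and satisfies $B\cdot F\le 1$. For a surface with quotient singularities this means that $S$ itself has a $\PP^1$-fibration.

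We call a surface \emph{of Kummer type} if it is one of the following:
\begin{itemize}
\item a Kummer surface $A/\{\pm1\}$;
\item an Enriques surface whose singular points are $8$ nodes;
\item a minimal properly elliptic surface over $\PP^1$ with $\chi\ge1$, whose singular fibres are $2\chi$ fibres of type $I_0^*$ and possibly multiples of smooth curves, in which the $8\chi$ end components of the $I_0^*$ fibres have been contracted.
\end{itemize}
Each of these has $b_2=4\chi-2$ and exactly $8\chi=2b_2+4$ nodes. Our main result is the following.

\begin{theorem}\label{main}
Let $S$ be a normal projective surface which is not log ruled.
\begin{enumerate}
\item We have $n(S)\le 2b_2(S)+2$, except possibly in the following two cases:
\begin{enumerate}
\item $S$ has a birational morphism onto an Enriques surface with singularities $3A_1\oplus 2A_3$, and $n(S)=2b_2(S)+3$;
\item $S$ has a birational morphism onto a surface of Kummer type, and $n(S)\le 2b_2(S)+4$.
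\end{enumerate}
\item $S$ has at most $b_2(S)+1$ non-quotient singular points.
\end{enumerate}
\end{theorem}

Thus there is no exception among rational surfaces. The bounds $2b_2+2$ and $b_2+1$ are attained by rational surfaces for every $b_2\ge1$, and both exceptions occur (Example \ref{ex3}).

For $b_2=1$ the log ruled surfaces can be described explicitly. A \emph{generalized cone} is a normal projective surface obtained from a smooth surface with a $\PP^1$-fibration by contracting a section and all but one of the components of each fibre. The image of the section is its vertex. The examples of \cite[\S1]{HK} are generalized cones. We write $G_p$ for the local fundamental group at $p$, and put $1/|G_p|=0$ if $p$ is not a quotient singularity.

\begin{theorem}\label{plane}
Let $S$ be a normal projective surface with $b_2(S)=1$, for instance a rational homology projective plane with arbitrary singularities.
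\begin{enumerate}
\item If $n(S)\ge5$, then $S$ is either an Enriques surface with singularities $3A_1\oplus2A_3$, or a generalized cone whose vertex is a non-quotient singularity and whose other singular points are cyclic quotient singularities.
\item If $S$ has a non-quotient singular point and is not a generalized cone, then
\[
\sum_{p\in Sing(S)}\Big(1-\frac1{|G_p|}\Big)<3 .
\]
\item $S$ has at most $2$ non-quotient singular points.
\end{enumerate}
\end{theorem}

The exceptions in Theorem \ref{main} come from the next statement. It says that the exceptional case of Hwang and Keum has no analogue for larger $b_2$.

\begin{theorem}\label{nef}
Let $T$ be a projective surface with quotient singularities such that $K_T$ is nef. If $n(T)=2b_2(T)+3$, then $b_2(T)=1$ and $T$ is an Enriques surface with singularities $3A_1\oplus2A_3$. If $n(T)\ge 2b_2(T)+4$, then $T$ is of Kummer type.
\end{theorem}

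Several special cases of these results are known. For quotient singularities and nef canonical class, the orbifold Bogomolov-Miyaoka-Yau inequality gives $n\le 2b_2+4$ directly. Liu and Xie \cite{LX} proved $n\le2\rho+2$ for log del Pezzo surfaces, and weaker bounds for log canonical surfaces with $-K$ nef. Kojima \cite{Koj} obtained the bound $5$ for del Pezzo surfaces of rank one with rational log canonical singularities. Surfaces with many nodes were studied in \cite{DMP}, \cite{MP}, \cite{Ke}. The case of a Godeaux surface with $7$ nodes, left open in \cite{Ke}, was recently excluded by Chen and Shin \cite{CS}. The bound $6$ for certain surfaces of general type of Picard number $2$ is stated in \cite{KL}. In another direction, Jo, Park and Park \cite{JPP} lowered the bound of \cite{HK} to $3$ when the smooth locus is simply connected.

The proof runs as follows. We follow the number $\delta(S)=2e(S)-n(S)$ along the minimal model program of $(X,B)$. Counting singular points in this way is the method of \cite{LX}. Applying the logarithmic Bogomolov-Miyaoka-Yau inequality to a minimal model of the smooth locus is a standard device for open surfaces, see e.g. \cite{P}. We show that $\delta(S)\ge2$ whenever some part of $B$ survives; the key points are Lemmas \ref{rankone} and \ref{negdef}. This reduces Theorem \ref{main} to Theorem \ref{nef}.

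For Theorem \ref{nef} we first list the possible singularities, as in \cite{HK}. All but at most two of them are nodes, but the number of nodes is not bounded a priori. We then pass to abelian coverings branched at the nodes, using binary codes as in \cite{Be}, \cite{DMP}. The second plurigenus of these coverings bounds the number of nodes. The remaining cases are mostly excluded by applying the determinant condition of \cite{HK} to a covering instead of the surface itself. We use Belousov's theorem, but not the main theorem of \cite{HK}.

In \S2 we collect local formulas, and in \S3 we prove the lemmas on pairs. The reduction is done in \S4, and the coverings are introduced in \S5. In \S6--\S8 we treat the three possible values of the Iitaka dimension of $K_T$. The proofs of the theorems are completed in \S9, and \S10 contains the examples.

We work over $\mathbb C$. We write $e$ for the topological Euler number and $\chi(T)$ for $\chi(\OO_T)$. A surface $T$ with quotient singularities is \emph{regular} if $H^1(T,\OO_T)=0$; in that case $e(T)=b_2(T)+2$. We use freely the classification of surfaces \cite{BHPV}, and the minimal model program, abundance and adjunction for log canonical surface pairs \cite{FA}, \cite{Ko2}.

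\section{Quotient singularities}

Let $T$ be a projective surface with quotient singularities and $f:T'\to T$ its minimal resolution. Write $f^*K_T=K_{T'}+\sum D_p$. Then $D_p=0$ if $p$ is a rational double point. Otherwise every component of $f^{-1}(p)$ has coefficient in $(0,1)$. Let $l_p$ be the number of these components, and put $\mu_p=l_p+D_p^2$. Noether's formula reads
\begin{equation}\label{noether}
K_T^2=12\chi(T)-e(T)-\sum_p\mu_p .
\end{equation}
Let $R$ be the lattice spanned by the exceptional curves, and put $\Delta(T)=|\det R|$. Since $H^2(T',\ZZ)/\text{torsion}$ is unimodular, the intersection form on $H^2(T,\QQ)$ has determinant $\pm\Delta(T)$ modulo squares.

Let $p$ be cyclic of type $[n_1,\dots,n_l]=q/q_1$, and write $[n_l,\dots,n_1]=q/q_l$. Then $q=|G_p|$ and $q_1q_l\equiv1 \pmod q$. Put
\[
t_p=q_1+q_l-q .
\]
The two end curves have coefficients $1-(q_1+1)/q$ and $1-(q_l+1)/q$ in $D_p$, and
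\begin{equation}\label{mu}
\mu_p=1-\sum_j(n_j-3)-\frac{t_p+2}{q};
\end{equation}
see \cite[Lemmas 2.2 and 3.6]{HK}. In particular, we have the following values.
\[
\renewcommand\arraystretch{1.3}
\begin{array}{c|cccccc}
p&A_l&[3]&[4]&[5]&[2,3]&[6]\\ \hline
\mu_p&l&\frac23&0&-\frac45&\frac85&-\frac53
\end{array}
\]

\begin{lemma}\label{tau}
If $p$ is cyclic and $|t_p|\le1$, then $\mu_p=2+t_p-(t_p+2)/q$.
\end{lemma}

\begin{proof}
We must show that $\sum(n_j-3)=-1-t_p$. For $l\le2$, the strings with $|t_p|\le 1$ are $[2]$, $[3]$, $[2,2]$, $[2,3]$, $[2,4]$, and they satisfy this equality. For $l\ge3$, exactly one of $n_1,n_l$ equals $2$ by \cite[Lemma 2.7]{HK}, say $n_1=2$. The string $[n_2,\dots,n_{l-1},n_l-1]$ has the same value of $t_p$ by \cite[Lemma 2.6]{HK}, and clearly the same value of $\sum(n_j-3)$. We conclude by induction.
\end{proof}

\begin{lemma}\label{pluri}
We have $\chi(\OO_T(2K_T))=\chi(T)+K_T^2+\sum c_p$, where the sum is over the points which are not rational double points, $c_p$ depends only on the singularity, and $-1<c_p<1$. If $p$ is cyclic, then $c_p=-(t_p+2)/q$.
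\end{lemma}

\begin{proof}
For such a point let $E_p=\lceil D_p\rceil$ be the reduced exceptional divisor, and put $\Lambda_p=E_p-D_p$ and $E=\sum E_p$. The sheaf $\OO(2K_{T'}+E)=\OO(K_{T'}+\lceil f^*K_T\rceil)$ has direct image $\OO_T(2K_T)$, and no higher direct image by Kawamata-Viehweg vanishing. We have $K_{T'}+E=f^*K_T+\sum\Lambda_p$ and $(K_{T'}+E)\cdot E_p=-2$. Hence Riemann-Roch gives the formula with $c_p=1+\Lambda_p^2<1$. Moreover
\[
\Lambda_p^2=\Lambda_p\cdot(K_{T'}+E_p)=\Lambda_p\cdot K_{T'}-2>-2 .
\]
For a string, the middle term equals $-(q_1+1)/q-(q_l+1)/q$.
\end{proof}

\begin{lemma}\label{group}
If $|G_p\cap SL_2(\mathbb C)|\le3$, then $G_p$ is cyclic.
\end{lemma}

\begin{proof}
Since $G_p$ acts freely outside the origin, it is cyclic if it is abelian. Suppose it is not abelian. Then its image in $PGL_2$ is not cyclic, and so has even order. Thus $G_p$ contains an involution, which must be $-1$. It follows that $G_p\cap SL_2=\{\pm1\}$. This subgroup is central with cyclic quotient, so $G_p$ is abelian, a contradiction.
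\end{proof}

\section{The orbifold Bogomolov-Miyaoka-Yau inequality for pairs}

By a \emph{pair} $(Z,B)$ we mean a projective surface $Z$ with quotient singularities together with a reduced divisor $B$, possibly zero. For a locally closed subset $W\subset Z$ put
\[
\eo(W)=e(W)-\sum_{p\in W\cap Sing(Z)}\Big(1-\frac1{|G_p|}\Big).
\]

\begin{theorem}[{\cite{Mi}, \cite[Chapter 10]{FA}, \cite{Me}}]\label{bmy}
If $(Z,B)$ is a log canonical pair and $K_Z+B$ is nef, then
\[
0\le (K_Z+B)^2\le3\eo(Z\setminus B).
\]
\end{theorem}

\begin{theorem}[\cite{KM}, \cite{B}]\label{dp}
Let $Z$ have quotient singularities, $\rho(Z)=1$ and $-K_Z$ ample. Then $e(Z)=3$, $\eo(Z)\ge0$ and $n(Z)\le4$.
\end{theorem}

We will use adjunction in the following form.

\begin{lemma}\label{adj}
Let $(Z,B)$ be a pair and $\Gamma$ a reduced curve with no component in $B$. Let $\Sigma\subset\Gamma$ be the finite set of points at which $(Z,B+\Gamma)$ is not plt. Outside $\Sigma$, the curve $\Gamma$ is smooth, is disjoint from $B$, and meets only cyclic singular points of $Z$. Moreover
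\[
-(K_Z+B+\Gamma)\cdot\Gamma\le\eo(\Gamma\setminus\Sigma)\le\eo(\Gamma\setminus B).
\]
If both are equalities, then $(Z,\Gamma)$ is plt.
\end{lemma}

\begin{proof}
The first assertion is the local description of plt surface pairs. Let $\Gamma^\nu$ be the normalization of $\Gamma$, and $d_x$ the coefficient of the different at $x\in\Gamma^\nu$. Then
\[
(K_Z+B+\Gamma)\cdot\Gamma=-e(\Gamma^\nu)+\sum d_x .
\]
Over a point $p\notin\Sigma$ we have $d_x=1-1/|G_p|$. Over $\Sigma$ we have $d_x\ge1$, by inversion of adjunction applied to each local branch. This proves the first inequality. The second holds because each point of $\Sigma\setminus B$ contributes $1/|G_p|>0$.

In the case of equality, $\Sigma\subset B$ and $d_x=1$ over $\Sigma$. By inversion of adjunction, $(Z,B+\Gamma)$ is log canonical along $\Gamma$. Since $B$ is $\QQ$-Cartier and contains $\Sigma$, the pair $(Z,\Gamma)$ is plt.
\end{proof}

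\begin{lemma}\label{rankone}
Let $(Z,B)$ be a dlt pair with $\rho(Z)=1$, $B\ne0$ and $-(K_Z+B)$ ample. Then $\eo(Z\setminus B)\ge0$.
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_r$ be the components of $B$, and let $N$ be a large integer. At a general point of each $B_i$ choose coordinates with $B_i=\{y=0\}$, and make the weighted blow-up with weights $(1,N)$ for $(x,y)$. Each exceptional curve contains one singular point, of order $N$, which is not on the proper transform $\hat B=\sum\hat B_i$. The divisor $K+\hat B$ is the pull-back of $K_Z+B$, and $\hat B_i^2=B_i^2-N$.

Thus $\hat B$ is connected and negative definite, and $K+\hat B$ is negative on each of its components. The last two properties persist when one component is contracted. So $r$ steps of the minimal model program contract $\hat B$ to a point $o$ of a projective surface $Z_N$ with quotient singularities and $\rho(Z_N)=1$. Theorems \ref{bmy} and \ref{dp} give
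\[
0\le\eo(Z_N)=\eo(Z\setminus B)+\frac rN+\frac1{|G_o|}.
\]
The order $|G_o|$ is at least the absolute determinant of a resolution graph of $o$. This is a fixed positive multiple of $|\det(\hat B_i\cdot\hat B_j)|$, and so tends to infinity with $N$. The lemma follows by letting $N\to\infty$.
\end{proof}

\begin{lemma}\label{negdef}
Let $(Z,B)$ be a log canonical pair with $K_Z+B$ nef. If $B$ is nonzero and negative definite, then $\eo(Z\setminus B)>0$.
\end{lemma}

\begin{proof}
Suppose not. By Theorem \ref{bmy}, $\eo(Z\setminus B)=0$ and $(K_Z+B)^2=0$. By abundance, $K_Z+B$ is pulled back by a morphism $g:Z\to C$ with connected fibres, where $\dim C\le1$. We run the $K_Z$-minimal model program over $C$.

Let $\Gamma$ be the curve contracted by a birational step. Then $\Gamma^2<0$, $(K_Z+B)\cdot\Gamma=0$ and $B\cdot\Gamma>0$. The new pair is again log canonical with nef log canonical divisor. If $\Gamma\not\subset B$, then the complement of the new boundary is $Z\setminus(B\cup\Gamma)$. Since $\eo(\Gamma\setminus B)>0$ by Lemma \ref{adj}, this complement has negative orbifold Euler number, contrary to Theorem \ref{bmy}. Hence $\Gamma\subset B$, and $\Gamma\neq B$ because $B\cdot\Gamma>0$. So all our assumptions are preserved, and we may assume that no birational step remains.

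As $B$ is negative definite, some curve contracted by $g$ meets $B$ without lying in it. Thus $K_Z$ is not nef over $C$, and $Z$ is a Mori fibre space. We have $\rho(Z)\ne1$ since $B^2<0$. Therefore $\rho(Z)=2$, and there is a $\PP^1$-fibration $Z\to C'$ with irreducible fibres, on which $K_Z+B$ is numerically trivial. The curve $B$ is irreducible by the Hodge index theorem, and has degree $2$ over $C'$.

For every reduced fibre $\Gamma$, Lemma \ref{adj} gives $\eo(\Gamma\setminus B)\ge0$. This number is zero for a general fibre, so the sum over all fibres is $\eo(Z\setminus B)=0$. Hence equality holds for every $\Gamma$, and every $(Z,\Gamma)$ is plt.

Let $\tilde Z$ be the normalization of $Z\times_{C'}B^\nu$. The double cover $\pi:\tilde Z\to Z$ is branched only within fibres. So the pair formed by $\tilde Z$ and the reduced preimage of $\Gamma$ is plt, and this preimage is smooth. The fibres of $\tilde Z\to B^\nu$ are connected, so they are irreducible. Now $\pi^*B=H_1+H_2$ for two distinct sections $H_1,H_2$. The divisor $H_1-H_2$ is trivial on the generic fibre, hence is equivalent to a rational combination of fibres. Thus $(H_1-H_2)^2=0$, and $2B^2=4H_1\cdot H_2\ge0$. This is a contradiction.
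\end{proof}

\section{Reduction to the nef case}\label{secred}

Let $S$ be a normal projective surface, and let $(X,B)$ be the dlt pair defined in the introduction. For a pair $(Z,B_Z)$ put $U=Z\setminus B_Z$ and
\[
\delta(Z,B_Z)=2e(U)-s+k,
\]
where $s$ is the number of singular points of $U$ and $k$ is the number of connected components of $B_Z$. Then
\begin{equation}\label{deltaorb}
\delta(Z,B_Z)\ge2\eo(U)+k,
\end{equation}
with equality if and only if all singular points of $U$ are nodes. Note that
\[
\delta(X,B)=\delta(S):=2e(S)-n(S).
\]

Run the $(K_X+B)$-minimal model program. Each birational step contracts an irreducible curve $\Gamma$ with $\Gamma^2<0$ on which the log canonical divisor is negative. There are four types of steps.

\begin{enumerate}
\item[(i)] \emph{$\Gamma$ lies in the boundary, but is not a connected component of it.} Then $U$, $k$ and $\delta$ do not change.

\item[(ii)] \emph{$\Gamma$ is a connected component of the boundary.} Then $e(U)$ increases by $1$, $k$ drops by $1$, and $s$ does not drop. So $\delta$ increases by at most $1$.

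\item[(iii)] \emph{$\Gamma$ meets the boundary, but does not lie in it.} By Lemma \ref{adj}, $\eo(\Gamma\cap U)>0$. Hence $\Gamma$ meets the boundary at exactly one point, $e(\Gamma\cap U)=1$, and $\Gamma\cap U$ contains at most one singular point. The set $U$ is replaced by $U\setminus\Gamma$, and $k$ does not change. So $e(U)$ drops by $1$, $\eo(U)$ drops strictly, and $\delta$ drops by at least $1$.

\item[(iv)] \emph{$\Gamma$ is disjoint from the boundary.} Its proper transform on the minimal resolution is a $(-1)$-curve. The exceptional set over the image of $\Gamma$ is a tree with simple normal crossings, both before and after this $(-1)$-curve is blown down. Hence $e(\Gamma)=2$, and $\Gamma$ contains at most two singular points (cf. \cite[Lemma 3.2]{LX}). So $e(U)$ drops by $1$, and $\delta$ does not increase.
\end{enumerate}

In particular, connected components of the boundary never merge. We call a connected component of $B$ \emph{marked} if its image is met by the curve $\Gamma$ in some step of type (iii). Near an unmarked component, only curves of that component are contracted. It therefore stays negative definite. It cannot be contracted completely, since the corresponding point of $S$ would then be smooth or a quotient singularity. So each step of type (ii) contracts a marked component.

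Let $(Z,B_Z)$ be the final pair, and let $m$ be the number of marked components which survive in $B_Z$. The steps of type (iii) outnumber those of type (ii) by at least $m$. Hence
\begin{equation}\label{mono}
\delta(S)\ge\delta(Z,B_Z)+m,\qquad e(X\setminus B)\ge e(Z\setminus B_Z)+m .
\end{equation}

\begin{proposition}\label{red}
Assume that $S$ is not log ruled. Then the following hold.
\begin{enumerate}
\item $\eo(Z\setminus B_Z)\ge0$. If $B_Z\ne0$ and $m=0$, the inequality is strict.
\item $\delta(S)\ge0$. If $\delta(S)\le1$, then $S$ has a birational morphism onto a surface $T$ with quotient singularities such that $K_T$ is nef and $0\le\delta(T)\le\delta(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $(Z,B_Z)$ were a Mori fibre space over a curve, then $S$ would be log ruled. So either $K_Z+B_Z$ is nef, or $\rho(Z)=1$ and $-(K_Z+B_Z)$ is ample. The first inequality follows from Theorems \ref{bmy}, \ref{dp} and Lemma \ref{rankone}. If $B_Z\neq0$ and $m=0$, then $B_Z$ is negative definite. Thus $\rho(Z)>1$, and Lemma \ref{negdef} applies. This proves (1).

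By (1), \eqref{deltaorb} and \eqref{mono}, we have $\delta(S)\ge\delta(Z,B_Z)\ge 0$, and $\delta(S)>1$ if $B_Z\ne0$. So if $\delta(S)\le1$, then $X\to Z$ contracts $B$ and factors through $S$. In the situation of Theorem \ref{dp} we would have $\delta(Z)\ge2$. Hence $K_Z$ is nef, and we take $T=Z$.
\end{proof}

The next lemma extends the list in \cite[Lemma 3.5]{HK} to arbitrary Betti numbers, and shortens it.

\begin{lemma}\label{list}
Let $T$ have quotient singularities, with $K_T$ nef and $\delta(T)=1$. Put $e=e(T)$ and $\chi=\chi(T)$. Then the singularities of $T$ are as in one of the following cases:
\begin{enumerate}
\item[(A)] $2e-2$ nodes and one more point $P$, possibly a node, with
\[
K_T^2=12\chi-3e+2-\mu_P\le 3/|G_P|;
\]
\item[(B)] $(2e-3)A_1\oplus A_2\oplus[3]$, with $K_T^2=\frac13$ and $e=4\chi$;
\item[(C)] $(2e-3)A_1\oplus A_2\oplus A_4$, with $K_T^2=0$ and $e=4\chi-1$;
\item[(D)] $(2e-3)A_1\oplus(2-j)A_3\oplus j[4]$, $0\le j\le2$, with $K_T^2=0$ and $e=4\chi-1+j$.
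\end{enumerate}
\end{lemma}

\begin{proof}
Since $n(T)=2e-1$, we have
\[
0\le\eo(T)=\frac12-\sum_p\Big(\frac12-\frac1{|G_p|}\Big).
\]
If at most one point is not a node, we get (A) from \eqref{noether} and Theorem \ref{bmy}. Otherwise, the orders of the points other than nodes are those in the table below. If there are $i$ such points, then \eqref{noether} gives $K_T^2=12\chi-3e+1+i-\sum\mu_p$, summed over these points. This determines $K_T^2$ modulo $3\ZZ$.
\[
\renewcommand\arraystretch{1.4}
\begin{array}{|c|c|l|l|}
\hline
\text{orders}&3\eo(T)&\sum\mu_p&K_T^2 \bmod 3\\ \hline
(3,3)&\frac12&4,\ \frac83,\ \frac43&2,\ \frac13,\ \frac53\\
(3,4)&\frac14&5,\ 2,\ \frac{11}3,\ \frac23&1,\ 1,\ \frac73,\ \frac73\\
(3,5)&\frac1{10}&6,\ \frac{18}5,\ \frac65,\ \frac{14}3,\ \frac{34}{15},\ -\frac2{15}&0,\ \frac{12}5,\ \frac95,\ \frac43,\ \frac{11}{15},\ \frac2{15}\\
(3,6)&0&7,\ \frac13,\ \frac{17}3,\ -1&2,\ \frac83,\ \frac13,\ 1\\
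(4,4)&0&6,\ 3,\ 0&0,\ 0,\ 0\\
(3,3,3)&0&6,\ \frac{14}3,\ \frac{10}3,\ 2&1,\ \frac73,\ \frac23,\ 2\\ \hline
\end{array}
\]
The condition $0\le K_T^2\le3\eo(T)$ leaves (B), (C) and (D).
\end{proof}

\section{Coverings branched at nodes}

A finite subgroup $V\subset\Cl(T)$ defines a connected normal abelian covering $\pi:Y_V\to T$ with $\pi_*\OO=\bigoplus_{L\in V}\OO_T(L)$. It is \'etale over every point at which all $L\in V$ are Cartier. In particular $K_{Y_V}=\pi^*K_T$, and $Y_V$ has quotient singularities if $T$ has. We write $Y_L$ when $V$ is generated by $L$.

Now let $T$ be regular with quotient singularities, and let $\cN$ be a set of $\nu$ nodes of $T$. From here on, $V$ denotes the finite group of all torsion classes in $\Cl(T)$ which are Cartier outside $\cN$. The \emph{weight} $w(L)$ of $L\in V$ is the number of nodes at which $L$ is not Cartier. Taking local classes gives a homomorphism $V\to\FF_2^\nu$. Its kernel is the torsion subgroup of $\Pic(T)$, and we denote its image by $\cC$.

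Let $R_0\subset R$ be spanned by the curves over the singular points outside $\cN$, and let $a$ be the $2$-rank of its discriminant group. A point contributes at most $2$ to $a$. It contributes at most $1$ if it is cyclic, and $0$ if its order is odd.

\begin{lemma}\label{code}
The following hold.
\begin{enumerate}
\item $\chi(\OO_T(L))=\chi(T)-w(L)/4$ for $L\in V$. In particular $4$ divides $w(L)$, and $\chi(Y_V)\ge|V|\,(\chi(T)-\nu/8)$.
\item $\dim\cC\ge(\nu-b_2(T)-a)/2$.
\item If $L\ne0$ and $Y_L$ is regular, then $w(L)\le e(T)$.
\item If $L$ has order $2$, $Y_L$ is regular and $w(L)=e(T)$, then $b_2(Y_L)=b_2(T)$ and $\Delta(T)$ is a square.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The divisor $\lfloor f^*L\rfloor$ is numerically equivalent to $-\frac12$ times a sum of $w(L)$ disjoint $(-2)$-curves. It is $f$-nef, so it has no higher direct image, and Riemann-Roch gives the formula. At each node, at most half of the elements of $V$ are not Cartier. Summing over $V$ gives the inequality.

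(2) Let $H=H^2(T',\ZZ)/\text{torsion}$. The form on $H/2H$ is nondegenerate. The image of $R_0$ contains a nondegenerate subspace of dimension $\operatorname{rank}R_0-a$. The orthogonal complement of this subspace is nondegenerate of dimension $b_2(T)+\nu+a$, and the curves over $\cN$ span a totally isotropic subspace of it. So the kernel of $\FF_2^\nu\to H/2H$ has dimension at least $\nu-(b_2(T)+\nu+a)/2$. An element of the kernel is a sum of curves which is numerically equivalent to $2L'$ for a divisor $L'$, by the Lefschetz $(1,1)$-theorem. The class $f_*L'$ lies in $V$ and maps to this element.

(3) Consider the eigensheaf of $\pi_*\mathbb C$ for a faithful character of the Galois group. It has stalk zero at $w(L)$ points, and is a local system of rank one elsewhere. So the corresponding eigenspace of $H^*(Y_L,\mathbb C)$ has Euler characteristic $e(T)-w(L)$. As $Y_L$ is regular, this eigenspace lies in degree $2$.

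(4) By the proof of (3), $H^2(Y_L,\QQ)=\pi^*H^2(T,\QQ)$. The map $\pi^*$ multiplies the form by $2$, and the rank $w(L)-2$ is even. So $\Delta(T)$ and $\Delta(Y_L)$ agree modulo squares. The singular points of $Y_L$ come in isomorphic pairs, so $\Delta(Y_L)$ is a square.
\end{proof}

Since $V$ surjects onto $\cC$, its $2$-torsion subgroup $V[2]$ has dimension at least $\dim\cC$. Let $\cC_2$ be the image of $V[2]$ in $\cC$. Then
\begin{equation}\label{two}
\dim\cC_2\ge\dim\cC-\dim\Pic(T)[2].
\end{equation}

\begin{lemma}\label{hopf}
Let $Y$ have quotient singularities, with $K_Y$ nef and big. Assume that $\chi(\OO_Y(2K_Y))=\chi(Y)>0$. Then $\chi(Y)\le3$ and $Y$ is regular.
\end{lemma}

\begin{proof}
By Kawamata-Viehweg vanishing and multiplication of sections,
\[
\chi(Y)=h^0(2K_Y)\ge2h^0(K_Y)-1\ge2\chi(Y)-3 .
\]
The hypotheses pass to \'etale coverings, which therefore have degree at most $3$. Hence $Y$ is regular.
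\end{proof}

\section{Case: $K_T$ big}

\begin{proposition}\label{big}
There is no surface $T$ with quotient singularities such that $K_T$ is nef, $K_T^2>0$ and $\delta(T)=1$.
\end{proposition}

\begin{proof}
We are in case (A) or (B) of Lemma \ref{list}. Consider (A). The Cartier index of $K_T$ is $r=[G_P:G_P\cap SL_2]$, and $rK_T^2$ is an integer. Thus $1/r\le K_T^2\le3/|G_P|$, and $P$ is cyclic by Lemma \ref{group}. Let $q=|G_P|$. By \eqref{mu}, the integer $qK_T^2\in\{1,2,3\}$ is congruent to $t_P+2$ modulo $q$. Since $4-q\le t_P+2\le q$, the two are equal. So $|t_P|\le1$, and Lemma \ref{tau} turns the formula in (A) into $t_P=12\chi-3e$. Therefore
\[
t_P=0,\qquad e=4\chi,\qquad K_T^2=2/q,\qquad q_1^2\equiv-1\pmod q .
\]
In both (A) and (B) we now have $n(T)=8\chi-1$, so $\chi\ge1$. There are three cases.

\medskip
(1) \emph{The case $(8\chi-3)A_1\oplus A_2\oplus[3]$.}

Here $K_T^2+\sum c_p=\frac13-\frac13=0$. By Lemma \ref{pluri}, the equality $\chi(\OO(2K))=\chi(\OO)$ holds for $T$ and for every covering branched only at nodes. So $T$ is regular by Lemma \ref{hopf}. Let $\cN$ be the set of all nodes. Lemma \ref{code} gives $\dim\cC\ge2\chi$ and $\chi(Y_V)\ge\frac38\cdot4^\chi$. Hence $\chi=1$ by Lemma \ref{hopf}. Now $\cC\subset\FF_2^5$ contains two distinct vectors of weight $4$. Their sum has weight $2$, which is impossible.

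\medskip
(2) \emph{The case $(8\chi-2)A_1\oplus P$ with $q>2$.}

The point $P$ is not a rational double point, and again $K_T^2+c_P=0$. As in (1), $T$ is regular. Let $\cN$ be the set of all nodes and put $Y=Y_V$. Then $\dim\cC\ge2\chi$, and
\[
3\ge\chi(Y)\ge|V|/4\ge4^{\chi-1}.
\]
Thus $\chi=1$, $e=4$, $\nu=6$ and $|V|\in\{4,8,12\}$. Moreover $Y$ is regular, and $\Pic(T)$ has at most $3$ torsion elements. The group $V[2]$ has at least $4$ elements, of which at most $2$ are Cartier. So there are two distinct classes $L_1,L_2$ of order $2$ and weight $4$.

The surfaces $Y_i=Y_{L_i}$ are quotients of $Y$, hence regular. By Lemma \ref{code}(4), $\Delta(T)=2^6q$ is a square. Since $-1$ is a square modulo $q$, neither $3$ nor $4$ divides $q$. So there is a prime $\lambda\ge5$ with $\lambda^2\mid q$.

We claim that $\Cl(Y_i)$ contains a class $M_i$ of order $\lambda$ on which the covering involution acts by $-1$. Let $Y_i'$ be the minimal resolution of $Y_i$, and $R_i$ its lattice of exceptional curves. Tensor $H^2(Y_i',\ZZ)/\text{torsion}$ and $R_i$ with $\ZZ_{(\lambda)}$, and let $H^-$ and $R^-$ be the anti-invariant parts. As $\lambda$ is odd, $H^-$ is unimodular. As $b_2(Y_i)=b_2(T)$, the sublattice $R^-$ has finite index in $H^-$. The two points over $P$ give an orthogonal summand of $R^-$ with determinant $\pm2^{l_P}q$. Hence $R^-\ne H^-$. So the anti-invariant part of $(H^2(Y_i',\ZZ)/R_i)\otimes\ZZ_{(\lambda)}$ is finite and nonzero. The torsion subgroup of $H^2(Y_i',\ZZ)/R_i$ is that of $\Cl(Y_i)$, and the claim follows.

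The pull-backs of $M_1,M_2$ to $Y$ are nonzero, because $\lambda$ does not divide $|V|$. The Galois group of $Y\to T$ acts on them by different characters, so they generate a group $(\ZZ/\lambda)^2$. Let $W\to Y$ be the associated covering, let $d$ be the degree of $W\to T$, and let $N$ be the number of points of $W$ over $P$.

The local fundamental groups of $Y$ are cyclic, so the local degrees of $W\to Y$ are $1$ or $\lambda$. Hence $N\ge\lambda|V|\ge20$. Each point $p\in W$ over $P$ is of type $\frac1{q'}(1,q_1)$ with $q'\in\{q,q/\lambda\}$. Here $q'\ge5$ and $q_1^2\equiv-1\pmod{q'}$. So $t_p=0$, $c_p=-2/q'$ and $\mu_p=2-2/q'$.

The nonzero vectors of $\cC\subset\FF_2^6$ have weight $4$ and $\dim\cC\ge2$, so together they involve all six nodes. Thus $Y$ and $W$ are smooth away from the points over $P$, and
\[
e(W)-N=d\cdot\eo(T\setminus\{P\})=0 .
\]
We also have $K_W^2=2d/q=\sum_{p}2/|G_p|$, summed over the $N$ singular points of $W$. Now Lemma \ref{pluri} gives $\chi(\OO_W(2K_W))=\chi(W)$, and \eqref{noether} gives $12\chi(W)=3N$. So $\chi(W)\ge5$, contrary to Lemma \ref{hopf}.

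\medskip
(3) \emph{The case $(8\chi-1)A_1$.}

Here $T'$ is minimal of general type with $K^2=1$. Noether's inequality $K^2\ge2\chi-6$ gives $\chi\le3$. Applied to \'etale coverings, it shows that an irregular minimal surface of general type has $K^2\ge2\chi$; in particular $T$ is regular. In the same way, the torsion of $\Pic(T)$ has order at most $6$ if $\chi=1$, and at most $2$ if $\chi=2$. Let $\cN$ be the set of all nodes. Then $\dim\cC\ge2\chi+1$. Note that $\Delta(T)=2^{8\chi-1}$ is not a square.

(3-1) Assume that $\chi=1$. (This case also follows from \cite{CS}.) By \eqref{two} there is a class $L$ of order $2$ and weight $4=e$. By Lemma \ref{code}(4), $Y_L$ is irregular. Its $1$-forms are anti-invariant, so their wedge products are invariant. These vanish because $p_g(T')=0$. Hence the Albanese image of $Y_L$ is a curve. The class of a general fibre is invariant, and gives a nonzero isotropic vector in $H^2(T,\QQ)$. A nondegenerate form of rank $2$ with such a vector has determinant $-1$ modulo squares. So $\Delta(T)$ is a square, a contradiction.

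(3-2) Assume that $\chi=2$. By \eqref{two}, $\cC_2\subset\FF_2^{15}$ contains a subspace of dimension $4$. The weights of its $15$ nonzero vectors lie in $\{4,8,12\}$. Their sum is divisible by $8$, since each coordinate is nonzero on $0$ or $8$ of them. So there is a class $L$ of order $2$ and weight $8=e$. The surface $Y_L$ has only nodes, with $K^2=2$ and $\chi(Y_L)=2$. It is therefore regular. This contradicts Lemma \ref{code}(4).

(3-3) Assume that $\chi=3$. First we show that $K_T$ is ample. Otherwise $T'$ contains a further $(-2)$-curve. Together with the exceptional curves which it meets, it forms a configuration $A_1$, $A_2$, $A_3$ or $D_4$. Contracting it lowers $\eo(T)=\frac12$ by $\frac32$, $\frac76$, $\frac34$ or $\frac38$ respectively, and keeps $K^2=1$. This contradicts Theorem \ref{bmy}.

As $K_T$ is ample and Cartier with $K_T^2=1$, every member $F$ of the pencil $|K_T|$ is an integral curve of arithmetic genus $2$. The pencil has one simple base point, which is a smooth point of $T$. Blowing it up, we get
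\[
13=e(T)+1=-4+\sum_F\big(e(F)+2\big).
\]
The term $e(F)+2$ is at least the number of singular points of $F$. Each node of $T$ is a singular point of the member through it. Hence $23\le17$, a contradiction.
\end{proof}

\section{Case: $K_T$ numerically trivial}

\begin{proposition}\label{trivial}
Let $T$ be regular with quotient singularities, $K_T\equiv0$ and $\delta(T)=1$. Then $T$ is an Enriques surface with singularities $3A_1\oplus2A_3$.
\end{proposition}

\begin{proof}
By abundance $K_T$ is torsion. If $T$ has only rational double points, then it is K3 or Enriques. Otherwise $T'$ is rational. In all cases $\Pic(T)$ has at most $2$ torsion elements. Let $\cN$ consist of the $2e-2$ or $2e-3$ nodes listed in Lemma \ref{list}. If $L\in V$ has $w(L)>0$, then $L$ and $K_T-L$ are nonzero torsion classes, and so have no sections. Serre duality and Lemma \ref{code}(1) give
\begin{equation}\label{hone}
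h^1(\OO_T(L))=w(L)/4-\chi .
\end{equation}

\medskip
(1) \emph{The cases} (A) \emph{and} (C).

Here $\eo(T)>0$. The index one cover of $Y_V$ has rational double points, trivial canonical class and positive orbifold Euler number. It is therefore K3, and $Y_V$ is regular. Since $e\ge3$ and $a\le 2$ in (A), and $a=0$ in (C), Lemma \ref{code}(2) gives $\cC\ne0$. By \eqref{hone} every nonzero weight equals $4\chi$, and by Lemma \ref{code}(3) we have $4\chi\le e$. This excludes (C).

In case (A), $\mu_P=12\chi-3e+2$ is at most $2$ and is congruent to $2$ modulo $3$. If $P$ is a rational double point, it follows that $P=A_2$ and $e=4\chi$.

Suppose that $P$ is not a rational double point. Then $\chi=1$. By Lemma \ref{pluri} the number $c_P\in(-1,1)$ is an integer, so $\chi(\OO_T(2K_T))=1$. As $h^2(2K_T)=h^0(-K_T)=0$, we get $2K_T\sim0$. So all coefficients of $D_P$ equal $\frac12$. By adjunction, a component which meets $v$ others then has self-intersection $v-4$. Hence $P$ is of type $[4]$ or $[3,2,\dots,2,3]$, and $\mu_P=l_P-1\ge0$. It follows that $P=[3,2,3]$, of order $12$, and $e=4\chi$.

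In both situations $\Delta(T)$ is $3$ times a square, and $\dim\cC\ge2$. By \eqref{two} there is a class of order $2$ and weight $4\chi=e$. This contradicts Lemma \ref{code}(4).

\medskip
(2) \emph{The case} (D).

Let $j=0$. If $T$ is Enriques, then $e=3$ and we have the asserted singularities. Otherwise $T$ is a K3 surface with singularities $11A_1\oplus2A_3$, and $e=7$. By Lemma \ref{code}(2) there is a class $L$ of positive weight. It has order $2$, as $\Pic(T)$ is torsion free. Since $w(L)\le11$, \eqref{hone} forces $w(L)=8$ and $h^1(\OO_T(L))=0$. So $Y_L$ is regular, and Lemma \ref{code}(3) gives $8\le7$. Thus no such K3 surface exists.

If $j>0$, then $T$ is rational and $2K_T\sim0$. Let $\tilde T$ be the canonical double cover, which is K3. For $j=1$, the surface $T$ has singularities $5A_1\oplus A_3\oplus[4]$. Then $\tilde T$ has singularities $11A_1\oplus2A_3$, which we have just excluded.

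For $j=2$, the surface $T$ has singularities $7A_1\oplus2[4]$, and $\tilde T$ has $16$ nodes. By Nikulin's theorem \cite{N}, $\tilde T=A/\{\pm1\}$ for an abelian surface $A$. The double cover of $\tilde T$ branched exactly at the $16$ nodes is unique, so the involution of $\tilde T$ lifts to $A$. Hence $T=A/G$ with $|G|=4$. A point over a singularity $[4]$ is fixed by $G$, so $G$ is generated by an automorphism with differential $\sqrt{-1}\cdot\mathrm{id}$. This automorphism has $|1-\sqrt{-1}|^4=4$ fixed points. Then $T$ has four points of type $[4]$, a contradiction.
\end{proof}

\section{Case: $T$ with an elliptic fibration}

\begin{proposition}\label{ell}
Let $T$ be regular with quotient singularities, $K_T$ nef, $K_T^2=0$ and $K_T\not\equiv0$. Then $\delta(T)\ne1$. If $\delta(T)=0$, then $T$ is of Kummer type.
\end{proposition}

\begin{proof}
By abundance there is an elliptic fibration $T\to\PP^1$ such that $K_T$ is numerically trivial on all components of fibres. For a reduced fibre $F$, let $n(F)$ be the number of singular points of $T$ on $F$, and put $\delta(F)=2e(F)-n(F)$. Then $\delta(T)=\sum_F\delta(F)$. By Lemma \ref{adj},
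\[
\delta(F)\ge2\eo(F)\ge-2F^2\ge0 .
\]
Suppose that $\delta(F)=0$. Then $F$ is a smooth curve, all singular points of $T$ on it are nodes, and $n(F)=2e(F)$. So $F$ is elliptic with no nodes, or rational with four nodes. The corresponding fibre of $T'$ is of type ${}_mI_0$ with $m\ge1$, or of type $I_0^*$, and its monodromy is $\pm1$. This proves the assertion for $\delta(T)=0$, the number of $I_0^*$ fibres being $e(T')/6=2\chi(T)$.

Suppose that $\delta(T)=1$. Then one fibre $F_1$ has $\delta(F_1)=1$, and all other fibres have $\delta=0$. Since the base is $\PP^1$, the monodromy around $F_1$ is also $\pm1$. Let $h:T'\to M$ be the morphism to the relatively minimal model. By Kodaira's classification, the fibre $F_M$ of $M$ corresponding to $F_1$ is of type ${}_mI_0$ or $I_0^*$.

Put $D=\sum D_p$. We have $K_{T'}+D=h^*(K_M+h_*D)$, and by Zariski's lemma $h_*D=cF_M$ near $F_M$ for some $c\ge0$. The coefficients of $D$ are nonnegative. So at the centre of each blow-up in $h$, the image of $D$ has multiplicity at least $1$. As the coefficients are less than $1$, each centre over $F_M$ is an intersection point of two components of the fibre.

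If $F_M$ is of type ${}_mI_0$, there are no such points, and $\delta(F_1)=0$. So $F_M$ is of type $I_0^*$, and the fibre of $T'$ is a star with a central curve $C_0$ and four arms.

If $C_0$ is not contracted in $T$, then $c=0$ and there are no blow-ups over $F_M$. In this case $F_1$ arises by contracting $i$ end components, and $\delta(F_1)=12-3i\ne1$. If $C_0$ is contracted, let $u\ge1$ be the number of components of $F_1$. Then $e(F_1)=u+1$. Removing $u$ non-central vertices from a star leaves at most $u+1$ connected pieces, so $n(F_1)\le u+1$. Hence $\delta(F_1)\ge2$, a contradiction.
\end{proof}

\section{Proofs of the main theorems}

The exceptional curves of a resolution $\tilde S\to S$ are numerically independent, so $b_3(S)=b_3(\tilde S)=2h^1(\OO_{\tilde S})$. Hence
\begin{equation}\label{betti}
e(S)\le b_2(S)+2-2h^1(\OO_{\tilde S}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{nef}]
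By Theorem \ref{bmy} and \eqref{deltaorb}, $\delta(T)\ge2\eo(T)\ge0$. If $n(T)\ge2b_2(T)+3$, then \eqref{betti} shows that $T$ is regular. So $\delta(T)=2b_2(T)+4-n(T)$ is $0$ or $1$. The case $\delta(T)=1$ is settled by Propositions \ref{big}, \ref{trivial} and \ref{ell}.

If $\delta(T)=0$, then all singular points are nodes and $K_T^2=0$. By \eqref{noether}, $n(T)=8\chi(T)$. If $K_T\equiv0$, then $T$ is Enriques with $8$ nodes or K3 with $16$ nodes, and the latter is a Kummer surface by \cite{N}. Otherwise Proposition \ref{ell} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Assume that $n(S)\ge2b_2(S)+3$. By Proposition \ref{red} and \eqref{betti},
\[
0\le\delta(S)\le1-4h^1(\OO_{\tilde S}).
\]
So Proposition \ref{red} gives a morphism $S\to T$ with $T$ regular and $\delta(T)\in\{0,1\}$, and we have $n(S)\le2b_2(S)+4-\delta(T)$. Now apply Theorem \ref{nef} to $T$.

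(2) The number of non-quotient points is $e(S)-e(X\setminus B)$. By \eqref{mono} and Proposition \ref{red}(1), $e(X\setminus B)\ge0$. In view of \eqref{betti}, this suffices if $\tilde S$ is irregular. If $\tilde S$ is regular, we need $e(X\setminus B)>0$. This follows from the same two statements when $B_Z\ne0$, and from \eqref{mono} and $e(Z)\ge3$ when $B_Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Since $b_2(S)=1$, the orthogonal complement of the exceptional curves in $H^2(\tilde S,\QQ)$ is spanned by the pull-back of an ample class. So every curve on $S$ has positive self-intersection in the sense of Mumford.

We claim that steps of types (ii) and (iv) of \S\ref{secred} do not occur. Indeed, let $E\subset X$ be the preimage of the point created by such a step. It is negative definite, and it contains a curve $\Gamma\not\subset B$; in type (ii) this is because the contracted component is marked. It also contains every connected component of $B$ which it meets. So the image of $\Gamma$ in $S$ has negative self-intersection, which is impossible.

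Assume first that $S$ is log ruled. Then $B\cdot F=1$, since otherwise $F$ would be a curve of self-intersection zero on $S$. So the exceptional divisor of $\tilde S\to S$, for the minimal good resolution $\tilde S$, consists of a section and components of fibres. It has $\rho(\tilde S)-1$ components and contains no complete fibre. It therefore omits exactly one component of each fibre. Thus $S$ is a generalized cone, and its vertex is a non-quotient singularity.

Run the program of \S\ref{secred} over the base curve. It ends with a fibration on $Z$ with irreducible fibres, so $B_Z$ is connected. As there are no steps of type (ii), $B$ is connected, and the vertex is the only non-quotient point. Any other singular point lies on a curve $\Gamma$ which is either contracted in a step of type (iii), or is a fibre of $Z$ not contained in $B_Z$. In both cases Lemma \ref{adj} gives $\eo(\Gamma\setminus\Sigma)>0$. So $\Sigma$ consists only of the point where $\Gamma$ meets the boundary, and our singular point is cyclic. This proves the theorem for log ruled surfaces.

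Now assume that $S$ is not log ruled. A birational morphism from $S$ onto a normal surface contracts no curve, and so is an isomorphism. Surfaces of Kummer type have $b_2\ge2$. Hence (1) and (3) follow from Theorem \ref{main}.

For (2), note that $B_Z\ne0$. Steps of type (i) preserve the orbifold Euler number of the complement of the boundary, and steps of type (iii) lower it. Proposition \ref{red}(1) therefore gives $\eo(X\setminus B)>0$. Since $e(S)\le3$, this is the asserted inequality.
\end{proof}

\begin{remark}
For irregular surfaces the proof gives more than Theorem \ref{main}. Let $S$ be not log ruled, with $\tilde S$ irregular. Then $n(S)\le2e(S)$, and $n(S)\le2e(S)-2$ unless $S$ has an elliptic fibration or is birational to an abelian surface. Indeed, if $\delta(S)\le1$, then the surface $T$ of Proposition \ref{red} has $K_T^2=0$ by Theorem \ref{bmy} and Proposition \ref{big}. So $T$ has an elliptic fibration, or $K_T\equiv0$. In the latter case the index one cover is abelian. Its Galois group fixes a nonzero $1$-form, and so has no isolated fixed point. Thus $T$ is abelian or bielliptic.
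\end{remark}

\section{Examples}

We use the following operation on a fibre of a $\PP^1$-fibration. Let $H$ be a smooth curve which meets a smooth fibre transversally at two points. Blow up one of these points, and then the node of the new fibre. We call this \emph{doubling} the fibre. It produces a string $(-2)\,\text{---}\,(-1)\,\text{---}\,(-2)$ whose two ends meet $H$, and it lowers $H^2$ by $1$.

All configurations contracted below define rational singularities, so the resulting surfaces are projective \cite{A}. Note also that $S$ is not log ruled if $K_X+B$ is $\QQ$-linearly equivalent to an effective divisor.

\begin{example}\label{ex1}
Let $H_1,H_2$ be two disjoint sections of $\PP^1\times\PP^1\to\PP^1$, and put $H=H_1+H_2$. Double four fibres, using their points on $H_1$. In a fifth fibre, blow up $N\ge4$ times the point on the proper transform of $H_2$. Then $H_1^2=-4$ and $H_2^2=-N$, and each $H_i$ meets four $(-2)$-curves. The fifth fibre contains a string $A_{N-1}$ disjoint from $H$. The Picard number is $N+10$.

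Contracting these $N+9$ curves gives a rational homology projective plane with two non-quotient points and one point $A_{N-1}$. The divisor $K_X+B$ is $\QQ$-linearly equivalent to half the sum of the eight $(-2)$-curves in $B$. The sum in Theorem \ref{plane}(2) equals $3-1/N$. So parts (2) and (3) of that theorem are sharp.
\end{example}

\begin{example}\label{ex2}
Let $H\subset\PP^2$ be a smooth conic, and blow up a point not on $H$. Two fibres of the resulting ruling are tangent to $H$. At the two points of tangency, blow up along the proper transform of $H$ twice and four times respectively. These fibres now contain configurations $2A_1$ and $D_4$ disjoint from $H$. Double two other fibres. Then $H^2=-4$, the curve $H$ meets four $(-2)$-curves, and the Picard number is $12$.

Contracting these $11$ curves gives a rational homology projective plane with four singular points: $2A_1\oplus D_4$ and one non-quotient point. Again $K_X+B$ is $\QQ$-linearly equivalent to half the sum of the $(-2)$-curves in $B$, so the surface is not log ruled.
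\end{example}

\begin{example}\label{ex3}
A weighted blow-up with weights $(2,3)$ at a smooth point raises $b_2$ by $1$ and $n$ by $2$. It preserves the effectivity of $K_X+B$. Starting from Example \ref{ex2}, we get rational surfaces with $n=2b_2+2$ which are not log ruled, for every $b_2\ge1$. Starting from the Enriques surface of \cite[Example 7.3]{HK}, we get $n=2b_2+3$ for every $b_2\ge1$. Starting from an Enriques surface with $8$ nodes \cite{MP}, we get $n=2b_2+4$ for every $b_2\ge2$.

Finally, at a smooth point take the minimal embedded resolution of a curve germ with one branch and three Puiseux pairs, and contract all exceptional curves except the last. This raises $b_2$ by $1$. It creates a point whose minimal resolution graph has two branch vertices, and which is therefore not a quotient singularity. Starting from Example \ref{ex1}, we get rational surfaces with $b_2+1$ non-quotient points which are not log ruled, for every $b_2\ge1$.
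\end{example}

\end{document}
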